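# A short proof that resonances are the zeros of the regularized determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouclet and Bruneau proved that the zeta-regularized determinant of a long range, second order perturbation of $-h^2\Delta$ continues holomorphically and vanishes exactly at the resonances. We give a short proof in the same generality. It uses no approximation by short range perturbations, no finite rank modification of the operator and no pseudodifferential calculus. We then recover their semiclassical upper bounds.

## 1. Results

### Setting

Fix $d\ge1$, $\theta_0\in(0,\pi)$, numbers $\rho,r_0,\epsilon_0>0$ and an integer $p>d/\rho$. For $0<h\le h_0\le1$ let
$$H_0=-h^2\Delta,\qquad V=\sum_{|\alpha|\le2}v_\alpha(x,h)(-ih\partial)^\alpha,\qquad H=H_0+V$$
act on $L^2(\mathbb R^d)$. As in [BB], we assume, uniformly in $h$:

* $V$ is symmetric, and $|\xi|^2+\sum_{|\alpha|=2}v_\alpha\xi^\alpha\ge c|\xi|^2$ with $c>0$.
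* The $v_\alpha$ are bounded in $C^\infty(\mathbb R^d)$ and extend holomorphically, with $|v_\alpha|\le C\langle x\rangle^{-\rho}$, to
$$\Sigma=\{r\omega:\ r\in e^{i[0,\theta_0]}(r_0,\infty),\ \omega\in\mathbb C^d,\ \operatorname{dist}(\omega,\mathbb S^{d-1})<\epsilon_0\}.$$

By Cauchy's inequalities, all derivatives of $v_\alpha$ are $O(\langle x\rangle^{-\rho})$ on $\mathbb R^d$ and on slightly smaller sectors.

**The determinant.** The regularized spectral shift function of Koplienko and Bouclet [Ko, B1, B2] is defined by
$$\langle\xi_p',f\rangle=\operatorname{tr}\Big(f(H)-\sum_{j<p}\frac1{j!}\,\partial_\varepsilon^jf(H_0+\varepsilon V)\big|_{\varepsilon=0}\Big).$$
For $\operatorname{Im}z>0$, the function $\zeta(s,z)=\langle\xi_p',(\cdot-z)^{-s}\rangle$ is holomorphic for large $\operatorname{Re}s$. It continues holomorphically to
$$\operatorname{Re}s>-\tfrac12,\qquad s\notin\{\tfrac12,1,\dots,\tfrac d2\},\qquad \operatorname{Im}z>0.\tag{1}$$
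This fact, from [B2], is needed to state the theorem. It is also reproved in Lemma 7. Put
$$\ell(z)=-\partial_s\zeta(0,z),\qquad D_p(z)=e^{\ell(z)}.$$

**Resonances** [SZ, Sj]. Take $r_1>r_0$ large and $\epsilon_1>0$ small. Let $\psi$ be smooth and nondecreasing, with $\psi=0$ on $[0,r_1]$, $\psi=1$ near infinity and $r\psi'(r)\le\epsilon_1$. Put
$$\kappa_\theta(x)=e^{i\theta\psi(|x|)}x,\qquad\text{so that}\qquad\kappa_\theta'=e^{i\theta\psi}(I+O(\epsilon_1)).$$
For a differential operator $B$, define $B_\theta$ by replacing $x$ with $\kappa_\theta(x)$ and $\partial$ with $\partial^\theta={}^t(\kappa_\theta')^{-1}\partial$. Let
$$S=\mathbb C\setminus e^{-2i\theta_0}[0,\infty),\qquad S^+=\{0<\arg z<\min(\pi,2\pi-2\theta_0)\}.$$
The *resonances* are the eigenvalues of $H_{\theta_0}$ in $S$. The multiplicity $m(w)$ of a resonance $w$ is the rank of its Riesz projection. Sums and products over resonances or zeros count multiplicities.

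**Theorem 1.** *For every $h\in(0,h_0]$, the determinant $D_p$ extends holomorphically from $S^+$ to $S$. Its zeros are exactly the resonances, with their multiplicities. Hence, on every simply connected domain $\Omega\Subset S$,*
$$D_p(z)=e^{\varphi_p(z,h)}\prod_{w\in\operatorname{Res}\cap\,\Omega}(z-w)$$
*with $\varphi_p$ holomorphic in $z\in\Omega$.*

**Theorem 2.** *Suppose that $\Omega$ meets $S^+$. The following bounds hold locally uniformly in $\Omega$.*

*(a) $\partial_z\varphi_p=O(M^Nh^{-d})$ for some fixed $N$, where*
$$M=1+\sup_{z\in\Omega}\|((H_0)_{\theta_0}-z)^{-1}\|_{L^2\to\mathcal H^2}$$
*and $\mathcal H^2$ is the semiclassical Sobolev space.*

*(b) $\partial_z\varphi_p=O(h^{-d})$ if $p\le2$.*

*(c) $\partial_z\varphi_p=O(h^{-d})$ for every $p>d/\rho$ if $V$ is dilation analytic, that is, if the hypotheses hold with $r_0=0$.*

### Previous work and what is new

Earlier results include those of Froese [F] and Simon [S1] in dimension one, and, for $p=1$, Sjöstrand's local trace formula [Sj] and the work of Bruneau and Petkov [BP].

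For small $h$, Theorem 1 is the main theorem of Bouclet and Bruneau [BB, Theorem 1.3]. Parts (a), (b) and (c) of Theorem 2 are their Theorems 1.7, 1.5 and 7.3. They also show that (b) fails for $p=3$; we do not revisit that example.

Theirs is the only proof I know in this generality. It approximates $V$ by rapidly decaying analytic perturbations, applies Sjöstrand's theorem on deformation of traces, differentiates in the coupling constant and passes to the limit. It then constructs microlocally a coupling-dependent family of finite rank modifications, and follows the logarithms of the associated Fredholm determinants.

**The contribution of this paper is a simpler proof**, which needs none of those steps. We write a high derivative of $\ell$ as a single trace, show that this trace is independent of $\theta$, and read off its poles. The facts we need about complex scaling are proved here too. Sections 2 and 3 contain the whole proof of Theorem 1, and Section 4 proves Theorem 2. As a small gain, $h$ need not be small and the leading coefficients may depend on $h$.

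Several ideas are borrowed.

* Analytic continuation from real changes of variables goes back to Aguilar–Combes [AC] and Hunziker [Hu]. It is applied to traces, for small angles and short range perturbations, in [Kh, ADF].
* The determinant in Lemma 4 is of the kind used in [DHK].
* The use of Jensen's formula follows [Sj].
* The rescaling in Lemma 7 is the resolvent version of the one in [BB, §2]. See [HL] for the general link between resolvent expansions and zeta determinants.

### Standard tools

Let $\mathbf S_q$ denote the Schatten classes. Theorem 1 uses the Lax–Milgram lemma, the analytic Fredholm theorem, Hölder's inequality in $\mathbf S_q$, and the Kato–Seiler–Simon inequality [S2, Theorem 4.1]:
$$\|f(x)g(-ih\partial)\|_{\mathbf S_q}\le(2\pi h)^{-d/q}\|f\|_{L^q}\|g\|_{L^q},\qquad 2\le q<\infty.\tag{2}$$

## 2. Three lemmas

Fix an integer $k\ge d+p$. Then $k\ge2$, $2k>d$ and $k\rho>d$. Write
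$$P=H_\theta,\qquad A=(H_0)_\theta,\qquad L=e^{-2i\theta}H_0,\qquad W=P-L,$$
$$R=(P-z)^{-1},\qquad R_0=(A-z)^{-1},\qquad G=(L-z)^{-1}.$$
The coefficients of $V_\theta$ and $W$ are $O(\langle x\rangle^{-\rho})$. Those of $A-L=W-V_\theta$ are supported in a fixed ball. By the definition of $\Sigma$, all these coefficients are holomorphic in $\theta$, with the same bounds, in a complex neighbourhood of $[0,\theta_0]$.

Let $\mathcal H^m_\sigma$ have norm $\|\langle-ih\partial\rangle^m\langle x\rangle^\sigma u\|_{L^2}$, and put $\mathcal H^m=\mathcal H^m_0$ and $L^2_\sigma=\mathcal H^0_\sigma$. All $O(\cdot)$ estimates are uniform in $h$ and locally uniform in $(\theta,z)$.

**Lemma 1.** *There are a disc $Z\subset S^+$ with centre $z_0$ and a connected complex neighbourhood $\Theta$ of $[0,\theta_0]$, both independent of $h$, such that $R,R_0,G:L^2\to\mathcal H^2$ exist, are holomorphic and are $O(1)$ on $\Theta\times Z$.*

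*Proof.* Let $z_0=-\lambda e^{-i\theta_0}$ with $\lambda>0$, and let $\theta\in[0,\theta_0]$. Put
$$\beta(x)=\theta\psi(|x|)-\theta_0/2,\qquad q=e^{i(\beta+\theta_0)}.$$
Then $-qz_0=\lambda e^{i\beta}$ and $\cos\beta\ge\cos(\theta_0/2)>0$.

For $|x|\le r_1$, the matrix of leading coefficients of $qP$ is $e^{-i\beta}$ times a real, uniformly positive matrix. For $|x|\ge r_1$ it is $e^{-i\beta}(I+O(\epsilon_1+r_1^{-\rho}))$. Since $\epsilon_1$ is small and $r_1$ is large, integration by parts gives
$$\operatorname{Re}\langle q(P-z_0)u,u\rangle\ge c\|h\nabla u\|^2+c\lambda\|u\|^2-C\|u\|_{\mathcal H^1}\|u\|\ge c'\|u\|_{\mathcal H^1}^2$$
for a fixed large $\lambda$.

By Lax–Milgram, $P-z_0:\mathcal H^1\to\mathcal H^{-1}$ has an $O(1)$ inverse. Applying this bound to difference quotients shows that the inverse is $O(1)$ from $L^2$ to $\mathcal H^2$. The same argument covers $A$ (take $V=0$) and $L$ (take also $\psi\equiv1$). A Neumann series now gives $\Theta$ and $Z$. ∎

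Call $R$, $R_0$ and $G$ *bare resolvents*. If $X$ is one of them and $B=\sum_{|\alpha|\le2}b_\alpha(x)(-ih\partial)^\alpha$ with $b_\alpha=O(\langle x\rangle^{-\nu})$, call $BX$ a *factor of decay $\nu$*.

A *word of type $(n,\nu)$* is a linear combination of products, each made of at least $n$ bare resolvents and of factors whose decays add up to at least $\nu$. Since $\partial_zX=X\cdot X$ and $\partial_z(BX)=(BX)\cdot X$,
$$\partial_z\ \text{ turns type }(n,\nu)\text{ into type }(n+1,\nu).\tag{3}$$

**Lemma 2.** *Suppose that the resolvents in a word have norm at most $M\ge1$ from $L^2$ to $\mathcal H^2$. Then, for some $N$ independent of $h$ and $M$:*

* *a word of type $(k,\nu)$ with $\nu>d$ has trace norm $O(M^Nh^{-d})$;*
* *a word of type $(1,\rho)$ has $\mathbf S_k$ norm $O(M^Nh^{-d/k})$.*

*If the coefficients are holomorphic in $\theta$, the word is holomorphic in $(\theta,z)$ in these norms wherever its resolvents exist.*

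*Proof.* Let $X$ be one of the resolvents, and let $m_\delta=\langle\delta x\rangle^\sigma$ with $\sigma\in\mathbb R$ and $0<\delta\le1$. Conjugation by $m_\delta$ changes the differential operator $X^{-1}$ by $O(\delta)$ as a map $\mathcal H^2\to L^2$. So it stays invertible for $\delta=c_\sigma/M$. Since $m_\delta$ and $\langle x\rangle^\sigma$ define the same spaces, with norms equivalent up to powers of $\delta$, the map $X:L^2_\sigma\to\mathcal H^2_\sigma$ is bounded by a constant times a power of $M$. The inverses for different $\sigma$ agree because the spaces are nested.

Thus, up to powers of $M$ and for every $\sigma$:

* a factor of decay $\nu'$ is $O(1)$ from $L^2_\sigma$ to $L^2_{\sigma+\nu'}$;
* a bare resolvent is $O(1)$ on $L^2_\sigma$;
* if $ka>d$, a bare resolvent has $\mathbf S_k$ norm $O(h^{-d/k})$ from $L^2_\sigma$ to $L^2_{\sigma-a}$, by (2) applied to $\langle x\rangle^{-a}\langle-ih\partial\rangle^{-2}$.

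For a product of either type $(n,\nu)$ in the statement, use the last bound on $n$ of the bare resolvents, with $a=\nu/n$. The total weight lost is $\nu$, and the other factors restore it. Hölder's inequality gives the estimates. Each factor is holomorphic in the norm used, because inversion is holomorphic. ∎

The proof allows as a factor of decay $\nu$ any operator that is $O(1)$ from $L^2_\sigma$ to $L^2_{\sigma+\nu}$ for every $\sigma$. We use this in Section 4.

The next lemma is classical [SZ, Sj].

**Lemma 3.** *Let $\theta=\theta_0$. On $S$, the resolvent $G:L^2\to\mathcal H^2$ is holomorphic and $O(1)$, $R$ is meromorphic with residues of finite rank, and $R_0$ is holomorphic.*

*Proof.* The claim on $G$ follows by Fourier transform. Put
$$\mu=z-z_0,\qquad b=R(z_0),\qquad Q=b(L-z_0)G=b(1+\mu G).$$
Then $Q:L^2\to\mathcal H^2$ is invertible. From $(P-z)b=1-\mu b$ and $b(L-z_0)=1-bW$ we get
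$$(P-z)Q=1+K,\qquad K=\mu\,b\,WG.\tag{4}$$
By Lemma 2, $K$ is compact and holomorphic on $S$, and $K(z_0)=0$. The analytic Fredholm theorem gives the claim on $R$. It also applies to $R_0$, so it remains to show that $A$ has no eigenvalue $w\in S$.

The kernel of $A-w$ is finite dimensional, and lies in $\mathcal H^3$ by elliptic regularity. The vector fields $\partial_j^\theta$ commute, since they form the frame dual to the differentials of the components of $\kappa_\theta$. As $A=-h^2\sum_j(\partial_j^\theta)^2$, they preserve this kernel.

If the kernel were nonzero, it would contain a joint eigenvector $u\ne0$, say $\partial^\theta u=\eta u$ with $\eta\in\mathbb C^d$. Then $u=c\,e^{\eta\cdot\kappa_\theta(x)}$. Since $\kappa_\theta$ is odd, $u(x)u(-x)=c^2\neq0$, which is impossible for $u\in L^2$. ∎

## 3. Proof of Theorem 1

By the resolvent identity,
$$Y:=R-\sum_{j<p}R_0(-V_\theta R_0)^j=R(-V_\theta R_0)^p.\tag{5}$$
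The right side has type $(1,p\rho)$, and $p\rho>d$. By (3) and Lemma 2,
$$T(\theta,z)=\operatorname{tr}\,\partial_z^{k-1}Y$$
is defined and holomorphic wherever $R$ and $R_0$ exist.

**Step 1: $\ell^{(k)}=-T(0,\cdot)$.** For large $\operatorname{Re}s$ we have
$$\partial_z^k\zeta(s,z)=s(s+1)\cdots(s+k-1)\,\zeta(s+k,z).$$
Continue this identity to $s=0$ and differentiate there. This gives $\ell^{(k)}(z)=-(k-1)!\,\zeta(k,z)$.

At $\theta=0$, the sum in (5) is the Taylor polynomial of $\varepsilon\mapsto(H_0+\varepsilon V-z)^{-1}$, evaluated at $\varepsilon=1$. Hence $(k-1)!\,\zeta(k,z)=T(0,z)$.

**Step 2: $T(0,z)=T(\theta_0,z)$ for $z\in Z$.** For small imaginary $\theta$, the map $\kappa_\theta$ is a diffeomorphism of $\mathbb R^d$. The operator $Uu=u\circ\kappa_\theta$ is then bounded and invertible on $L^2$ and on $\mathcal H^2$, and $B_\theta=UBU^{-1}$ by the chain rule. So
$$Y(\theta,z)=UY(0,z)U^{-1},\qquad\text{whence}\qquad T(\theta,z)=T(0,z).$$
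By Lemma 1, $T(\cdot,z)$ is holomorphic on the connected set $\Theta$. It is therefore constant.

**Step 3: the poles of $T(\theta_0,\cdot)$.** By Lemma 3, this function is holomorphic on $S$ away from the resonances. Let $w$ be a resonance, with Riesz projection $\Pi$.

Both $R(1-\Pi)$ and $R_0$ are holomorphic at $w$. By the first expression in (5), so is
$$\partial_z^{k-1}Y-(k-1)!\,R^k\Pi$$
in operator norm. This family is holomorphic in trace norm on a punctured disc around $w$. Cauchy's formula on a small circle shows that it is holomorphic in trace norm at $w$ too.

On the range of $\Pi$, the only eigenvalue of $P$ is $w$. So, modulo functions holomorphic at $w$,
$$-T(\theta_0,z)=-\frac{(k-1)!\,m(w)}{(w-z)^k}=m(w)\,\partial_z^k\log(z-w).$$

**Step 4: integration.** By Weierstrass's theorem, there is a holomorphic function $F$ on $S$ whose zeros are the resonances, with their multiplicities. By Step 3,
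$$-T(\theta_0,\cdot)-(F'/F)^{(k-1)}$$
is holomorphic on $S$. By Steps 1 and 2, it equals $(\ell-\log F)^{(k)}$ on $Z$.

Since $S$ is simply connected, $\ell-\log F$ extends from $Z$ to a holomorphic function $g$ on $S$. Thus $D_p=Fe^g$ on $Z$, and hence on $S^+$. This is the required continuation.

On $\Omega$, the quotient $D_p/\prod(z-w)$ is holomorphic and has no zeros, so it has a holomorphic logarithm $\varphi_p$. ∎

Since $D_p=e^\ell$ on $S^+$, there are no resonances in $S^+$.

## 4. The semiclassical bounds

We take $\theta=\theta_0$ unless stated otherwise. Write $u\equiv v$ if $u-v$ is holomorphic and $O(h^{-d})$ on $S$.

We now also allow $b$ from (4) as a bare resolvent, and $\mu b$, $\mu G$ as factors of decay $0$. Rule (3) still holds, because
$$\partial_zb=0,\qquad\partial_z(\mu b)=b,\qquad\partial_z(\mu G)=G+(\mu G)G.$$
Since $b$ and $G$ are $O(1)$ on $S$, Lemma 2 gives
$$\operatorname{tr}\partial_z^{k-1}X\equiv0\quad\text{if $X$ has type $(1,p\rho)$ and its only resolvents are $b$ and $G$.}\tag{6}$$

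The resolvent $R_0$ may be large on $S$. We isolate its contribution in
$$E_j(\theta,z)=\operatorname{tr}\partial_z^{k-1}\big[R_0(-V_\theta R_0)^j-G(-V_\theta G)^j\big].$$
Since $R_0-G=-G(A-L)R_0$ and $A-L$ has compact support, the bracket has type $(1,\nu)$ for every $\nu$. So $E_j$ is holomorphic and $O(h^{-d})$ on $\Theta\times Z$. At $\theta=\theta_0$ it is holomorphic on $S$, and
$$E_j=O(M^Nh^{-d})\quad\text{on }\Omega,\tag{7}$$
with $M$ as in Theorem 2.

### 4.1 Comparison with one Fredholm determinant

The regularized determinant $\det_n(1+K)$ is holomorphic on $\mathbf S_n$ and is bounded by $\exp(C_n\|K\|_{\mathbf S_n}^n)$. For $\|K\|<1$ its logarithm is $-\sum_{j\ge n}\operatorname{tr}(-K)^j/j$. See [S2, Chapter 9].

With $K$ as in (4), put $f=\det_{k+1}(1+K)$. We have $\|K\|=O(1)$, and $\|K\|_{\mathbf S_k}^k=O(h^{-d})$ by Lemma 2. Hence $f$ is holomorphic on $S$, and
$$f(z_0)=1,\qquad\log|f|\le O(h^{-d}).\tag{8}$$

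**Lemma 4.** *We have $(\log D_p)^{(k)}\equiv(\log f)^{(k)}+\sum_{j<p}E_j$. In particular, $f$ and $D_p$ have the same zeros, with the same multiplicities.*

*Proof.* Differentiating $1+K=(1-\mu b)(1+\mu G)$ gives $K'=-Q+(1+K)G$. Also $R=Q(1+K)^{-1}$, and $K^k$ is trace class. So
$$f'/f=\operatorname{tr}\big[K'(1+K)^{-1}(-K)^k\big]=\operatorname{tr}\big[(G-R)(-K)^k\big],\tag{9}$$
first near $z_0$ and then by continuation.

Let $G_p=\sum_{j<p}G(-WG)^j$. We have
$$R-G_p=(-GW)^pR,\qquad R=Q\sum_{j<k}(-K)^j+R(-K)^k.$$
Substituting the second identity into the first gives
$$R-G_p=(-GW)^pQ\sum_{j<k}(-K)^j+(G-G_p)(-K)^k+(R-G)(-K)^k.$$
Now $(GW)^pQ=G(WG)^{p-1}(Wb)(1+\mu G)$ and $K=(\mu b)(WG)$, so (6) applies to the first two terms. By (9),
$$\operatorname{tr}\partial_z^{k-1}(R-G_p)\equiv-(\log f)^{(k)}.$$

Since $W-V_\theta$ has compact support, (6) also applies to $G_p-\sum_{j<p}G(-V_\theta G)^j$. Therefore $T\equiv-(\log f)^{(k)}-\sum_{j<p}E_j$. Finally, $(\log D_p)^{(k)}=-T$ by Section 3. ∎

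The following is Landau's classical lemma, applied to $f$.

**Lemma 5.** *The function $f$ has $O(h^{-d})$ zeros $w$ in $\Omega$, and $f'/f-\sum_{w\in\Omega}(z-w)^{-1}=O(h^{-d})$ locally uniformly in $\Omega$.*

*Proof.* Map $S$ conformally onto the unit disc, sending $z_0$ to $0$. Let $U_1\Subset U_2\Subset S$ be preimages of discs centred at $0$, with $\Omega\Subset U_1$. By (8) and Jensen's formula, $f$ has $O(h^{-d})$ zeros in $U_1$.

Put $g=f/\prod_{w\in U_1}(z-w)$. Then $\log|g|\le Ch^{-d}$ on $\partial U_2$, and hence on $U_2$. Also $\log|g(z_0)|\ge-Ch^{-d}$. As $g$ has no zeros in $U_1$, the Borel–Carathéodory inequality gives $g'/g=O(h^{-d})$ on $\Omega$. The zeros in $U_1\setminus\Omega$ contribute $O(h^{-d})$ on compact subsets of $\Omega$. ∎

### 4.2 The terms $E_j$

**Lemma 6.** *We have $E_0\equiv E_1\equiv0$. If $V$ is dilation analytic, then $E_j\equiv0$ for all $j$.*

*Proof.* Let $\theta$ be small and imaginary, and let $z\in Z$. Put
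$$\widetilde V_\theta=\sum_\alpha v_\alpha(e^{i\theta}x,h)(-ihe^{-i\theta}\partial)^\alpha,\qquad Ju(x)=u(e^{-i\theta}\kappa_\theta(x)).$$
Then $A=JLJ^{-1}$ and $V_\theta=J\widetilde V_\theta J^{-1}$. The diffeomorphism defining $J$ is the identity outside a ball, so $J-1$ and $J^{-1}-1$ are factors of arbitrary decay.

Let $X=\partial_z^{k-1}[G(-\widetilde V_\theta G)^j]$. Then
$$JXJ^{-1}-X=(J-1)(XJ^{-1})-(XJ^{-1})(J-1).$$
Both products are trace class by Lemma 2, so they have the same trace [S2, Corollary 3.8]. Hence
$$E_j(\theta,z)=\operatorname{tr}\partial_z^{k-1}\big[G(-\widetilde V_\theta G)^j-G(-V_\theta G)^j\big].\tag{10}$$
Here $\widetilde V_\theta-V_\theta=\sum_{|\alpha|\le2}c_\alpha(x)(-ih\partial)^\alpha$ has coefficients supported in a fixed ball.

If $j=0$, or if $V$ is dilation analytic, the right side of (10) is holomorphic in $\theta$ near $[0,\theta_0]$. So (10) holds at $\theta_0$, first for $z\in Z$ and then for $z\in S$. Now (6) gives $E_j\equiv0$.

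For $j=1$ and general $V$, compute the trace (10) in Fourier variables:
$$E_1(\theta,z)=-\frac{k!}{(2\pi h)^d}\sum_{|\alpha|\le2}\int c_\alpha\,dx\int\frac{\xi^\alpha\,d\xi}{(e^{-2i\theta}|\xi|^2-z)^{k+1}}.$$
The last integral vanishes if $|\alpha|=1$. Otherwise it is a multiple of $z^{(d+|\alpha|)/2-k-1}$, by homogeneity. Thus
$$\partial_z^2\big(z^{k+1-d/2}E_1(\theta,z)\big)=0.$$
This identity continues to $\theta=\theta_0$, and then to $z\in S$. So $z^{k+1-d/2}E_1(\theta_0,z)$ is an affine function of $z$. It is $O(h^{-d})$ on $Z$, and therefore on every bounded set. ∎

### 4.3 The upper half plane

This is the only place where we use the semiclassical calculus [DS, Chapters 7–9]. For $m=\langle x\rangle^a\langle\xi\rangle^{a'}$, let $\mathcal S(m)$ be the class of symbols all of whose derivatives are $O(m)$. We use the following facts, which hold uniformly in parameters.

* Composition maps $\mathcal S(m)\times\mathcal S(m')$ to $\mathcal S(mm')$.
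* If a symbol in $\mathcal S(\langle\xi\rangle^2)$ has modulus at least $c\langle\xi\rangle^2$, its $\hbar$-quantization is invertible for small $\hbar$. The inverse has its symbol in $\mathcal S(\langle\xi\rangle^{-2})$.
* In both cases the resulting symbol has an expansion in powers of $\hbar$. Its terms are polynomials in the derivatives of the given symbols and, for the inverse, in the reciprocal of the symbol.
* If $m$ is integrable, an operator with symbol in $\mathcal S(m)$ has trace norm $O(\hbar^{-d})$. Its trace is $(2\pi\hbar)^{-d}$ times the integral of the symbol.

**Lemma 7.** *The function $\zeta$ continues holomorphically to the region (1), and $\ell=O(h^{-d})$ locally uniformly for $\operatorname{Im}z>0$.*

*Proof.* Here $\theta=0$. For bounded $t\ge0$, self-adjointness, Lemma 1 and the resolvent identity show that $R(z-t)$ and $R_0(z-t)$ are $O(1)$ from $L^2$ to $\mathcal H^2$. So $\partial_z^{k-1}Y(0,z-t)$ has trace norm $O(h^{-d})$.

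For large $t$, put $\tau=t^{-1/2}$ and $\hbar=h\tau$. The operator $\tau^2(H-z+t)$ has left $\hbar$-symbol
$$|\xi|^2+\sum_\alpha\tau^{2-|\alpha|}v_\alpha\xi^\alpha+1-\tau^2z.$$
This symbol is polynomial in $\tau$ and elliptic for small $\tau$. The same is true for $H_0$, and $\tau^2V$ has its symbol in $\mathcal S(\langle x\rangle^{-\rho}\langle\xi\rangle^2)$.

Each product in $\partial_z^{k-1}Y$ contains $p$ copies of $V$ and $k+p$ resolvents. So $\tau^{-2k}\partial_z^{k-1}Y(0,z-t)$ has its symbol in $\mathcal S(\langle x\rangle^{-p\rho}\langle\xi\rangle^{-2k})$, and this weight is integrable. Its trace norm is $O(\hbar^{-d})$, and its trace is
$$\sum_{j=0}^dc_j(\tau,z,h)\,\hbar^{j-d}+O(\hbar),$$
where the $c_j$ have bounded $\tau$-derivatives up to $\tau=0$. Taylor expansion in $\tau$ gives, for $t\ge1$,
$$T(0,z-t)=\sum_{j=0}^da_j(z,h)\,t^{j/2-k}+O(h^{-d}t^{-1/2-k}),\tag{11}$$
with $a_j=O(h^{-d})$ holomorphic in $z$.

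For real $\lambda$ and $0<\operatorname{Re}s<k$, Euler's Beta integral reads
$$(\lambda-z)^{-s}=\frac{(k-1)!}{\Gamma(s)\Gamma(k-s)}\int_0^\infty t^{k-s-1}(\lambda-z+t)^{-k}\,dt.$$
Apply it to $H_0+\varepsilon V$. We may differentiate in $\varepsilon$ under the integral, since $V(H_0+\varepsilon V-z+t)^{-1}$ is bounded uniformly for $t\ge0$ and small $\varepsilon$. By the trace norm bounds above, for $d/2<\operatorname{Re}s<k$,
$$\zeta(s,z)=\frac1{\Gamma(s)\Gamma(k-s)}\int_0^\infty t^{k-s-1}\,T(0,z-t)\,dt.$$
As $k\ge d+p$ is arbitrary, this covers all $\operatorname{Re}s>d/2$.

By (11), the integral equals $\sum_{j=0}^da_j/(s-j/2)$ plus a function that is holomorphic and locally $O(h^{-d})$ for $-\frac12<\operatorname{Re}s<k$. The factor $1/\Gamma(s)$ cancels the pole at $0$. Cauchy's inequality on $|s|=\frac14$ gives $\ell=O(h^{-d})$. ∎

### 4.4 Proof of Theorem 2

Lemmas 4, 5 and 6 give, locally uniformly in $\Omega$,
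$$\partial_z^k\varphi_p=\sum_{2\le j<p}E_j+O(h^{-d}).\tag{12}$$
The sum is $O(M^Nh^{-d})$ by (7). It is empty if $p\le2$. It is $O(h^{-d})$ in the dilation analytic case, by Lemma 6.

Fix $z_1\in\Omega\cap S^+$. There are $O(h^{-d})$ resonances in $\Omega$, and none lies in $S^+$. By Lemma 7,
$$\partial_z\varphi_p=\ell'-\sum_{w\in\operatorname{Res}\cap\,\Omega}(z-w)^{-1}=O(h^{-d})$$
on a fixed neighbourhood of $z_1$. Hence $\partial_z^j\varphi_p(z_1)=O(h^{-d})$ for $1\le j<k$. Integrating (12) $k-1$ times from $z_1$ proves (a), (b) and (c). ∎
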